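\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{\mathrm{Li}_2}

\title{Radiative corrections to $\tau^-\to\pi^-\pi^0\nu$ with the charged $\rho$ in the loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The photonic corrections that relate $\tau^-\to\pi^-\pi^0\nu_\tau$ to $e^+e^-\to\pi^+\pi^-$ are computed as a single gauge-invariant quantity, in a meson dominance model and at leading order in $\Gamma_\rho/M_\rho$. Photon exchange between the $\tau$ and the charged $\rho$, which is absent from the pion-pole treatment of the loops, is included. Final-state radiation and the difference of the $\rho$ widths drop out. The remaining correction to $\tau\to\rho\nu(\gamma)$ is obtained in closed form and is finite once it is normalized to pion $\beta$ decay. Beyond the conventional short-distance factor, the $\tau$-based value of $a_\mu$ shifts by $-2.2\times10^{-10}$, with an estimated uncertainty of $1.5\times10^{-10}$. Checks of the calculation and a test of the model are discussed.
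\end{abstract}

\section{INTRODUCTION}

The photonic corrections to $\tau^-\to\pi^-\pi^0\nu_\tau$ ($\tau_{2\pi}$) deserve further study for three reasons. (Shifts of the muon anomaly $a_\mu$ are quoted in units of $10^{-10}$.)
\begin{itemize}
\item The decay determines the two-pion part of $a_\mu$ independently of the $e^+e^-$ measurements, which disagree among themselves \cite{WP}.
\item The shift due to the long-distance factor $G_{EM}(t)$ has not settled. It was $-1.0$ in chiral resonance theory \cite{CEN} and $-3.7$ in the meson dominance model of Flores-Tlalpa et al.\ \cite{FT}, which includes the $\omega$. Ref.~\cite{WP} adopted $-2.0(1.4)$. The first calculation with hadronic structure in the loops gives $-5.4(5)$ \cite{CCHH}.
\item Final-state radiation (FSR) and the difference of the $\rho$ widths must be added to $G_{EM}$, and are computed separately \cite{Davier,FLT}. The widths depend on the splitting of the $\rho\pi\pi$ couplings, to which ref.~\cite{WP} assigns $\pm4.7$. This is now the largest uncertainty \cite{CHV}. A quark model gives $-2.3(1.6)$ for this term \cite{BLR}.
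\end{itemize}
The separation into these pieces is conventional, and only their sum enters $a_\mu$.

Here we compute the sum directly. Meson dominance, which ref.~\cite{FT} applied to real photons, is extended to the virtual ones, in the Yang--Mills form that satisfies the Ward identities of both currents \cite{LWZ}. The result is eq.~(\ref{main}), with the closed form (\ref{dV}). To our knowledge the structure-dependent $O(\alpha)$ correction to $\tau\to\rho\nu$ has not been obtained before. The method is related to that used for $\tau\to\pi\nu$ in ref.~\cite{DF}, and electromagnetic self-energies of Yang--Mills mesons were studied in refs.~\cite{LN,GY}.

The calculation has two limitations. It is a model calculation, and it is made at leading order in the $\rho$ width. It therefore gives the correction to the $a_\mu$ integral, and not $G_{EM}(t)$ point by point.

\section{LONG-DISTANCE CORRECTIONS TO THE WEIGHTED SPECTRUM}

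Let $m$ be the $\tau$ mass, and let $M$ and $\Gamma$ be the mass and width of the $\rho$. The pions $\pi^-$, $\pi^0$ have momenta $p_1$, $p_2$, and $t=(p_1+p_2)^2$. Before any correction, photon-inclusive $\tau_{2\pi}$ data give
\begin{equation}
a^\tau=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\int dt\,\frac{\hat K(t)}{4t^2K_\Gamma(t)}\frac{d\Gamma_{2\pi(\gamma)}}{dt},\qquad
K_\Gamma=\frac{\Gamma_e|V_{ud}|^2}{2m^2}\Big(1-\frac t{m^2}\Big)^2\Big(1+\frac{2t}{m^2}\Big).
\end{equation}
Here $\hat K$ is the usual kernel, with $\hat K(\infty)=1$, and $\Gamma_e$ is the electronic width of the $\tau$ \cite{CCHH}. Let $a^{ee}$ be the photon-inclusive $e^+e^-$ result with vacuum polarization removed. We write
\begin{equation}
a^\tau/a^{ee}=S_{EW}\,{\cal G},\qquad S_{EW}=1.0233 .
\end{equation}
The factor ${\cal G}$ contains $G_{EM}$, FSR and the photonic part of the ratio of pion form factors. The $\pi$ and $\rho$ mass differences and $\rho$--$\omega$ mixing are separate corrections and are left out.

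In ref.~\cite{CCHH} the hadronic tensor in the $\gamma W$ box is replaced by its pion pole. With $Q=p_1+p_2-k$, $\Delta=p_1-p_2$ and the pion form factor $F$, this is
\begin{equation}
T_\pi^{\mu\nu}=F(k^2)F(Q^2)\frac{(2p_1-k)^\mu(\Delta-k)^\nu}{k^2-2p_1\!\cdot\!k},\qquad
k_\mu T_\pi^{\mu\nu}=-F(k^2)F(Q^2)(\Delta-k)^\nu .
\end{equation}
The Ward identity requires $-F(t)\Delta^\nu$ on the right. On the peak the mismatch is as large as $F(t)$ already for $k\sim\Gamma$. The term that repairs it describes absorption of the photon by the $\rho^-$.

Standard soft-photon counting \cite{FKM} indicates the size of the omission. Put $A_{ij}=\chi_{ij}\coth\chi_{ij}$, where $\chi_{ij}$ is the relative rapidity of two particles, and let $\lambda$ be a photon mass. Photons that connect production and decay are cut off at $k\sim\Gamma$, and all others at $k\sim M$. Integrated over the peak, the leading logarithms in units of $2\alpha/\pi$ are
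\[
(A_{\tau\rho}+A_{\rho\pi}-2)\ln\frac M\lambda+(A_{\tau\pi}-A_{\tau\rho}-A_{\rho\pi}+1)\ln\frac\Gamma\lambda
\qquad\mbox{and}\qquad \ln\frac M\lambda-A_{\tau\pi}\ln\frac\Gamma\lambda
\]
for real photons and for pion-pole loops, respectively. With $A_{\tau\rho}=1.22$ and $A_{\rho\pi}=1.80$ their sum is $0.9\%\times\ln(M/\Gamma)$. No such term survives when all graphs are kept. It has the sign and the order of magnitude of the change from $-2.0$ to $-5.4$. This estimate is not used below.

The model that we use is the algebra of fields \cite{LWZ},
\begin{equation}
{\cal L}=-\tfrac14\rho^a_{\mu\nu}\rho^{a\mu\nu}+\tfrac12M^2\big(\rho^a_\mu-v^a_\mu/g\big)^2+\tfrac12(D_\mu\pi^a)^2-\tfrac12m_\pi^2\pi^a\pi^a .
\label{model}
\end{equation}
The $\rho$ is a Yang--Mills field with coupling $g$, so that $\Gamma/M=O(g^2)$. The source $v^3$ is the photon field times the unit charge, and $v^\pm$ is the leptonic weak current. The charged mesons are given their own mass parameter $M_b$, which absorbs the divergence of the mass splitting. We add no isospin-breaking kinetic term, and none is needed for finiteness. This is the main assumption of the model. The $\omega\pi$ channel of ref.~\cite{FT}, recently updated in ref.~\cite{omega}, is subtracted as a background in the published spectra \cite{CCHH} and is not included.

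We rely on the following theorem \cite{FKM}. In an observable that is inclusive over a resonance peak, real and virtual photons connecting production and decay cancel up to $O(\alpha\Gamma/M)$. The weight in $a^\tau$ varies on the scale $M^2$, so the theorem applies. Each of $a^\tau$ and $a^{ee}$ is then a production rate times the average of a weight over the decay.

In the model the photon-inclusive two-pion branching fraction is one for both charges. Hence FSR, the widths and the $\rho\pi\pi$ couplings do not appear. The production of the $\rho^0$ has no correction at this order apart from vacuum polarization, since no vertex couples three or four neutral fields. Thus $a^{ee}=(\alpha m_\mu/3\pi)^2\,12\pi^2\hat K(M^2)/(g^2M^2)$. For the $\tau$, section 3 gives
\begin{equation}
\Gamma(\tau\to\rho\nu(\gamma))=\Gamma_0\,g_V^2(M)\Big[1+\frac\alpha\pi(\delta_V+\delta_A)\Big],\qquad
\Gamma_0=\frac{G_F^2|V_{ud}|^2m^3M^2}{8\pi g^2}(1-x)^2(1+2x).
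\label{rate}
\end{equation}
Here $x=M^2/m^2$, which we set to $0.19$, and $g_V(M)=1.01084(4)$ is the coupling that governs pion $\beta$ decay \cite{CHV}. Including the known correction to $\Gamma_e$, we obtain
\begin{equation}
S_{EW}\,{\cal G}=\frac{g_V^2(M)\big[1+\frac\alpha\pi(\delta_V+\delta_A)\big]}{1+\frac\alpha{2\pi}\big(\frac{25}4-\pi^2\big)}\Big(1+\frac\alpha\pi\delta_T\Big)+O\Big(\alpha\frac\Gamma M\Big).
\label{main}
\end{equation}

The term $\delta_T$ arises because $\rho^-\to\pi^-\pi^0\gamma$ moves events to smaller $t$, where the weight is larger. Let $q$ and $e$ be the momentum and polarization of the $\rho$, let $\varepsilon$ be the photon polarization, and put $b_i=p_i\cdot k$. If the non-radiative amplitude is $e\cdot\Delta$, the radiative one is, per unit charge,
\begin{align}
&\frac{p_1\!\cdot\!\varepsilon}{b_1}(\Delta+k)\!\cdot\!e-\varepsilon\!\cdot\!e-\frac{q\!\cdot\!\varepsilon\;\Delta\!\cdot\!e+\Delta\!\cdot\!\varepsilon\;k\!\cdot\!e-\Delta\!\cdot\!k\;\varepsilon\!\cdot\!e}{q\!\cdot\!k}\nonumber\\
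&\qquad=\frac{b_2}{q\!\cdot\!k}\,\varepsilon_\mu e_\sigma\big(J_-^\mu\Delta^\sigma+J_+^\mu k^\sigma-2g^{\mu\sigma}\big),\qquad J_\pm=\frac{p_1}{b_1}\pm\frac{p_2}{b_2}.
\end{align}
This is the usual radiation-zero factorization \cite{BB}. The square of the last tensor is $8-M^2\beta_0^2J_-^2$, where $\beta=(1-4m_\pi^2/t)^{1/2}$ and $\beta_0=\beta(M^2)$. In the pion-pair frame $b_{1,2}=\frac12q\cdot k\,(1\mp\beta\cos\vartheta)$. Averaging over $\vartheta$ gives the distribution $(\alpha/\pi)P(y)\,dy$ of $y=1-t/M^2$, and with it $\delta_T$:
\begin{align}
P(y)&=\frac\beta{\beta_0}\Big[\frac{1-y}y\Big(\frac1\beta\ln\frac{1+\beta}{1-\beta}-2\Big)+\frac{y\,(1+\beta^2/3)}{2\beta_0^2}\Big],\\
\delta_T&=\int_0^{\beta_0^2}dy\,P(y)\,[W(t)-1],\qquad W(t)=\frac{\hat K(t)\,M^4K_\Gamma(M^2)}{\hat K(M^2)\,t^2K_\Gamma(t)} .
\end{align}
With $t=4m_\pi^2\exp v^2$ the integrand is smooth and even in $v$, and $v\le1.4287$. Table 1 lists the terms of the eight-point Gauss rule. They give $\delta_T=3.08$, as does the six-point rule.

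\begin{table}[htb]
\centering
\caption{Quadrature for $\delta_T$, with $m_\pi=139.57$ MeV and $\hat K(M^2)=0.878$.}
\begin{tabular}{cccccc}
\hline
weight & $v$ & $t/M^2$ & $\hat K$ & $W$ & $2v(t/M^2)P\,(W-1)$\\
\hline
0.3627 & 0.2621 & 0.1391 & 0.644 & 34.41 & 0.345\\
0.3137 & 0.7508 & 0.2282 & 0.717 & 14.29 & 2.001\\
0.2224 & 1.1382 & 0.4744 & 0.808 & 3.792 & 3.437\\
0.1012 & 1.3719 & 0.8531 & 0.865 & 1.319 & 6.330\\
\hline
\end{tabular}
\end{table}

Section 3 yields $\delta_V=-1.947$ and $\delta_A=-0.52$. The two factors in eq.~(\ref{main}) are then $1.0202$ and $1.0072$, and ${\cal G}=1.0041$. We normalize to $a^\tau=534$, the value implied by the shift $-12.17$ that ref.~\cite{CCHH} finds for $S_{EW}$. The shift to be added to that of $S_{EW}$ is
\begin{equation}
\Delta a_\mu=a^\tau\Big(\frac1{\cal G}-1\Big)=-2.2\pm1.5 .
\label{shift}
\end{equation}

The uncertainty is an estimate, not a bound. It combines three terms in quadrature.
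\begin{itemize}
\item For the finite width we take $\Gamma/M$ times $|\delta_V|+|\delta_A|+\delta_T$, which gives $1.3$.
\item For the model we allow $\pm0.5$ in $\delta_V$ and $\pm0.2$ in $\delta_A$, which gives $0.7$. Section 4 supports the first choice. The second is the size of $x$.
\item Real emission through further resonances and the anomaly is omitted. Ref.~\cite{CCHH} finds $-0.2(4)$ for such terms, and we take $0.4$.
\end{itemize}
Table 2 compares eq.~(\ref{shift}) with the sums of the separate corrections.

\begin{table}[htb]
\centering
\caption{Photonic shifts of $a_\mu$ beyond $S_{EW}$. The first two sums still require the splitting of the $\rho\pi\pi$ couplings ($\pm4.7$ in ref.~\cite{WP}). The last does not.}
\begin{tabular}{lcccc}
\hline
 & $G_{EM}$ & FSR & $\rho$ widths & sum\\
\hline
point-like loops \cite{WP,Davier} & $-2.0$ & $+4.67$ & $-5.91$ & $-3.2$\\
loops with form factors \cite{CCHH,FLT} & $-5.41$ & $+3.77$ & $-2.22$ & $-3.9$\\
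eq.~(\ref{main}) & -- & -- & -- & $-2.2(1.5)$\\
\hline
\end{tabular}
\end{table}

\section{CORRECTIONS TO THE RATE OF $\tau\to\rho\nu$}

We now derive eq.~(\ref{rate}) for $\tau(p)\to\nu(p')\rho(q)$. The photon propagator is taken in Feynman gauge, with mass $\lambda$ and regulator $R=\Lambda^2/(\Lambda^2-k^2)$. We abbreviate
\[
\int_k=\int\frac{d^4k}{i\pi^2},\quad L=\ln\frac{\Lambda^2}{M^2},\quad \ell=\ln\frac1x,\quad \kappa=\frac\pi{\sqrt3},\quad \eta=\frac{1-x}{1+2x},\quad f=\frac{M^2}{M^2-k^2}.
\]
The relative correction to the amplitude is written $(\alpha/4\pi)(X_1+\dots+X_5)$.

\paragraph{Longitudinal terms and lepton leg.}
A photon reaches the hadrons through the $\rho^0$, that is, through the tensor $d^{\mu\alpha}=fg^{\mu\alpha}+(1-f)k^\mu k^\alpha/k^2$. By the Ward identities, a longitudinal part of the propagator only multiplies the Born amplitude. Its weight is $1$ in lepton--hadron exchange and $-\frac12$ in hadron--hadron exchange. We may therefore use $fg^{\mu\alpha}$ and $f^2g^{\mu\alpha}$ in these two cases, provided we add
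\begin{equation}
X_1=\int_k\frac R{k^4}\Big[(1-f)-\tfrac12(1-f^2)\Big]=\tfrac12(L-1).
\end{equation}
The $\tau$ leg gives the standard term
\begin{equation}
X_2=-\tfrac12(L-\ell)+\ln(m^2/\lambda^2)-\tfrac94 .
\end{equation}

\paragraph{The $\rho$ self-energy.}
Set $M=1$, $q^2=s$ and $Q=q-k$. The cubic vertex, contracted with the polarization $e$, satisfies
\begin{equation}
\Gamma^{\mu\beta}=e^\beta(2q-k)^\mu-e^\mu(q+k)^\beta+2g^{\mu\beta}e\!\cdot\!k,\qquad
Q_\beta\Gamma^{\mu\beta}=(k^2-s)e^\mu-k^\mu e\!\cdot\!k .
\label{vertex}
\end{equation}
Also $\Gamma^{\mu\beta}\Gamma_{\mu\beta}=10(e\cdot k)^2-4s-k^2-Q^2$. The quartic vertex adds $-3$ inside the braces below. The transverse self-energy is $(\alpha/4\pi)\sigma(s)$, with
\begin{equation}
\sigma(s)=\int_k\frac{Rf^2}{k^2}\Big\{\frac{4s+k^2+1-(s-k^2)^2-(10+k^2-2s)(e\!\cdot\!k)^2}{Q^2-1}-2\Big\}.
\end{equation}
At $s=0$, with $K=-k^2$,
\begin{equation}
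\sigma(0)=\int_0^\infty dK\,R\Big[\frac{1-\frac72K-\frac34K^2}{(K+1)^3}+\frac2{(K+1)^2}\Big]=\frac{15}8-\frac34L .
\end{equation}
The difference $\sigma(s)-\sigma(0)$ converges. Partial fractions in $k^2$ and one Feynman parameter give
\begin{equation}
\sigma(s)=\mathrm{const}+(1+4s-s^2)U+\tfrac34Y-\tfrac12(1+6s-s^2)V+(10-2s)Z .
\end{equation}
With $\Delta_1=1-z(1-z)s$, $\Delta_0=z-z(1-z)s+(1-z)\lambda^2$ and $G(\Delta)=\Delta\ln\Delta-\Delta$, the four functions are the following integrals over $0\le z\le1$:
\[
\begin{array}{l|ccc}
 & s=0 & s=1 & d/ds\ \mbox{at}\ s=1\\ \hline
U=\int\ln(\Delta_1/\Delta_0) & 1 & \kappa & \ln(1/\lambda)-2\kappa/3\\
Y=\int\ln\Delta_1 & 0 & \kappa-2 & 1-2\kappa/3\\
V=\int1/\Delta_1 & 1 & 2\kappa/3 & 2/3-2\kappa/9\\
Z=\frac12\int[G(\Delta_1)-G(\Delta_0)]-Y/4 & -1/8 & -1/6 & (1-\kappa)/12
\end{array}
\]
Hence $\sigma(1)=\frac{11}4\kappa-\frac5{24}-\frac34L$ and $\sigma'(1)=4\ln(1/\lambda)-\frac52\kappa-\frac14$. The weak vertex is proportional to $M_b^2=M^2[1-(\alpha/4\pi)\sigma(1)]$, where $M$ is the pole mass. Including the residue of the pole,
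\begin{equation}
X_3=\tfrac12\sigma'(1)-\sigma(1)=\ln(M^2/\lambda^2)+\tfrac34L-4\kappa+\tfrac1{12}.
\end{equation}

\paragraph{Exchange between $\tau$ and $\rho$.}
Let $D_\tau=k^2-2p\cdot k$ and $D_\rho=k^2-2q\cdot k$. Joining the vertex (\ref{vertex}) to the $\rho$ propagator gives
\begin{equation}
T^{\mu\nu}=\frac1{D_\rho}\Big[e^\nu(2q-k)^\mu-2e^\mu k^\nu+2g^{\mu\nu}e\!\cdot\!k-\frac{Q^\nu}{M^2}\big(k^2e^\mu-k^\mu e\!\cdot\!k\big)\Big],
\end{equation}
which obeys $k_\mu T^{\mu\nu}=-e^\nu$. Write $\langle O\rangle=\bar u(p')\frac12(1+\gamma_5)O\,u(p)$, so that the Born amplitude is $B=\langle\slashed e\rangle$. Then
\begin{equation}
X_4B=\int_k\frac{Rf}{k^2}\,\frac{\langle\gamma_\nu(2p_\mu-\slashed k\gamma_\mu)\rangle\,T^{\mu\nu}}{D_\tau}=\int_k\frac{Rf}{k^2}\,\frac{N}{D_\tau D_\rho},
\end{equation}
and the Dirac equation gives
\begin{align}
N={}&(4p\!\cdot\!q+D_\tau+2k^2)B-2\langle\slashed e\slashed k\slashed q\rangle-4p\!\cdot\!e\,\langle\slashed k\rangle+4e\!\cdot\!k\,\langle\slashed p+\slashed k\rangle\nonumber\\
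&-\frac1{M^2}\Big[D_\tau\langle k^2\slashed e-\slashed k\,e\!\cdot\!k\rangle+mk^2\langle2p\!\cdot\!e-\slashed k\slashed e\rangle+mD_\tau\,e\!\cdot\!k\,\langle1\rangle\Big].
\end{align}
Three terms contain $D_\tau$ and reduce to two-point integrals. The first gives $U(1)$, and the second gives $\frac34[L-1-Y(1)]+Z(1)-Z(0)$. The third vanishes because $e\cdot q=0$. Their sum is $\frac34L+\frac{17}{24}+\frac\kappa4$.

In the other terms we use $f/k^2=1/k^2-1/(k^2-M^2)$ and shift $k$ by $z(q+yp')$, with Feynman parameters $y$ and $z$. Only one new structure appears, $S=m\,p\cdot e\,\langle1\rangle$, through
\[
\langle\slashed e\slashed k\slashed q\rangle\to z(M^2B+2yS),\quad p\!\cdot\!e\,\langle\slashed k\rangle\to zS,\quad m\langle2p\!\cdot\!e-\slashed k\slashed e\rangle\to zm^2B+2(1-z)S .
\]
The term $4e\cdot k\langle\slashed p+\slashed k\rangle$ gives $4zy(1+z)S$, plus $B$ times the square of the shifted momentum. Now $S$ vanishes for a transverse $\rho$ and equals $\frac12(m^2-M^2)B$ for a longitudinal one. The longitudinal fraction of the rate is $1/(1+2x)$, so in the rate $S\to\frac12m^2\eta B$.

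Set $m=1$, and define $\xi=x+(1-x)y$, $\Delta_M=z^2\xi+(1-z)x$ and $n=2(1+x)-2xz+2\eta(z^2y-z)$. The massless and massive poles contribute
\begin{equation}
T_0=-\int\!dy\,dz\,\frac{z\,n}{z^2\xi+(1-z)\lambda^2},\qquad
T_M=\int\!dy\,dz\,z\Big[\frac{n+2x-z-\eta(1-z)}{\Delta_M}+2\ln\frac{\Delta_M}{z^2\xi}\Big].
\end{equation}
Integration by parts in $z$ replaces the logarithm in the bracket by $x(2-z)/\Delta_M$. The integrals are then
\begin{align}
T_0&=-\frac{1+x}{1-x}\,\ell\Big(\ln\frac{m^2}{\lambda^2}-\frac\ell2\Big)+\frac{2(x+\eta)\ell-\eta}{1-x}+\frac{\eta x\ell}{(1-x)^2},\qquad T_M=\frac{H+\eta}{1-x},\\
H&=(2+6x-\eta)I_{-1}-(1+3x+\eta)I_0-\frac{2x}{1+2x}(I_{-1}-I_0+I_1),
\end{align}
where $I_j=\int_0^1dz\,z^j\ln[(1-z+z^2/x)/(1-z+z^2)]$. Each quadratic here has the form $(1-\zeta z)(1-\bar\zeta z)$ with $\zeta+\bar\zeta=1$, so Euler's reflection formula removes the dilogarithms. With $\tan\theta=(4/x-1)^{1/2}$,
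\begin{align}
I_{-1}&=\tfrac14\ell^2+\theta^2-\tfrac19\pi^2,\qquad I_0=(1-\tfrac12x)\ell+x\theta\tan\theta-\kappa,\nonumber\\
I_1&=\tfrac12\big[(1+x-\tfrac12x^2)\ell+x^2\theta\tan\theta+1-x-\kappa\big].
\end{align}
Altogether,
\begin{equation}
X_4=T_0+T_M+\tfrac34L+\tfrac{17}{24}+\tfrac14\kappa .
\end{equation}

\paragraph{Normalization to pion $\beta$ decay.}
The weak vertex carries a constant $C(\Lambda)$, which we fix by computing pion $\beta$ decay in the same model with the same regulator. At zero momentum transfer and pion momentum $r$, the Born current is $2r^\nu$ and the tensor is
\begin{equation}
T^{\mu\nu}=d^\mu{}_\alpha d^\nu{}_\beta\Big[\frac{(2r-k)^\alpha(2r-k)^\beta}{k^2-2r\!\cdot\!k}-g^{\alpha\beta}+\frac2{M^2}\big(r^\alpha k^\beta+r^\beta k^\alpha-2g^{\alpha\beta}r\!\cdot\!k\big)\Big].
\end{equation}
It is symmetric and obeys $k_\mu T^{\mu\nu}=-2r^\nu$. Its trace $T$ tends to $-2r\cdot k/k^2$ at large $k$, because the transverse part is damped by $f^2$.

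Let $h=R/(k^2-\lambda^2)$, and let a prime denote $d/dk^2$. Current algebra gives the correction to the hadronic vertex, external legs included, as $\int_kh'\,k^\nu T$ \cite{Sirlin}. Let $p$ now be the electron momentum and $D_e=k^2-2p\cdot k$. The vertex and the box add up to
\begin{equation}
\int_k\Big\{\frac{4h\slashed r}{D_e}+\frac{2h\,p_\mu\gamma_\nu T^{\mu\nu}}{D_e}+h\,\slashed k\,T\Big(\frac1{D_e}-\frac1{k^2}\Big)+\frac{R'}{k^2}\,\slashed k\,T\Big\}.
\end{equation}
For $m_e\ll m_\pi$ the two middle terms involve only soft photons, for which $T^{\mu\nu}=-2r^\mu r^\nu/r\cdot k$. The last term involves only $k\sim\Lambda$. For an electron at rest the four terms, divided by $2\slashed r$, are
\[
4\ln\frac\Lambda{m_e}+2,\qquad-4\ln\frac{m_e}\lambda-4,\qquad2\ln\frac{m_e}\lambda-2,\qquad\frac14 .
\]
The electron leg adds $-\ln(\Lambda/m_e)+2\ln(m_e/\lambda)-\frac94$. The total is $3\ln(\Lambda/m_e)-6$.

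In ref.~\cite{CHV}, $g_V$ is defined by writing the correction to the rate as
\[
g_V^2(\mu)\Big[1+\frac\alpha{2\pi}\Big(\frac54+3\ln\frac\mu{m_e}+\hat g\Big)\Big],
\]
where $\hat g$ is Sirlin's universal function without its large logarithm. For an electron at rest with no energy left for radiation, $\hat g=-\frac{27}4$. Equating the two expressions gives $C=g_V(M)[1+(\alpha/4\pi)X_5]$ with
\begin{equation}
X_5=\tfrac12-\tfrac32L .
\end{equation}
The cutoff now cancels:
\begin{equation}
X_1+\dots+X_5=T_0+T_M+2\ln\frac{m^2}{\lambda^2}-\frac\ell2-\frac{35}{24}-\frac{15}4\kappa .
\label{virt}
\end{equation}

\paragraph{Real photons.}
Put $a=p\cdot k$, $b=p'\cdot k$ and $c=q\cdot k=a-b$. The amplitude for $\tau\to\rho\nu\gamma$ (see also ref.~\cite{LT}) is
\begin{equation}
{\cal M}=\Big\langle\slashed e\Big(\frac{q\!\cdot\!\varepsilon}c-\frac{p\!\cdot\!\varepsilon}a+\frac{\slashed k\slashed\varepsilon}{2a}\Big)+\frac{e\!\cdot\!\varepsilon\,\slashed k-e\!\cdot\!k\,\slashed\varepsilon}c\Big\rangle
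=-\frac bc\Big\langle\slashed e\Big(\frac{p'\!\cdot\!\varepsilon}b-\frac{p\!\cdot\!\varepsilon}a\Big)+\frac{\slashed e\slashed k\slashed\varepsilon}{2a}-\frac{\slashed k\slashed\varepsilon\slashed e}{2b}\Big\rangle .
\end{equation}
Taking the trace of the second form gives
\begin{equation}
\frac{\sum|{\cal M}|^2}{\sum|B|^2}=-\Big(\frac pa-\frac qc\Big)^2+\frac2{m^2(1-x)}\Big[\frac ba+\frac{4x}{1+2x}\frac{b^2}{c^2}\Big].
\end{equation}
Let $w=(q+k)^2/m^2$. Then $2c=m^2(w-x)$ and $0\le b\le c(1-w)/w$, and the measure is $\alpha\,dw\,db/[2\pi(1-x)]$. Integrating over $b$,
\begin{equation}
\frac\pi{\alpha\Gamma_0}\frac{d\Gamma}{dw}=-\frac{(1+w)\ln w+2(1-w)}{(1-x)(w-x)}+\frac{w-x}{2(1-x)^2}\Big[\frac{1-w}w+\ln w+\frac{4x}{3(1+2x)}\frac{(1-w)^3}{w^3}\Big].
\label{spec}
\end{equation}
Photons with energy below $E_0$ in the $\rho$ frame give the standard soft factor, in units of $\alpha/\pi$,
\[
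2(A_{\tau\rho}-1)\ln\frac{2E_0}\lambda+1+A_{\tau\rho}-\frac{1+x}{1-x}\Big[\Li(1-x)+\frac{\ell^2}4\Big],\qquad A_{\tau\rho}=\frac{(1+x)\ell}{2(1-x)} .
\]
We add to it the first term of eq.~(\ref{spec}), integrated from $w=x+2\sqrt x\,E_0/m$ to $1$. The sum is
\begin{equation}
R_1=2(A_{\tau\rho}-1)\ln\frac{(1-x)m}\lambda+4-\frac\ell2-\frac{1+x}{1-x}\Big[2\Li(1-x)+\frac{\ell^2}4\Big].
\end{equation}
The second term of eq.~(\ref{spec}) integrates to
\begin{equation}
R_2=\frac1{2(1-x)^2}\Big\{\frac{(1-x)(1+5x)}4-x\Big(1+\frac x2\Big)\ell+\frac{2(1-x)(1+10x+x^2)-12x(1+x)\ell}{3(1+2x)}\Big\}.
\end{equation}
The photon mass cancels between $R_1$ and one half of eq.~(\ref{virt}), and we obtain
\begin{align}
\delta_V={}&\frac{1+x}{1-x}\big[\ell\ln(1-x)-2\Li(1-x)\big]-2\ln(1-x)-\frac34\ell+\frac{157}{48}-\frac{15}8\kappa\nonumber\\
&+\frac{2(x+\eta)\ell+H}{2(1-x)}+\frac{\eta x\ell}{2(1-x)^2}+R_2 .
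\label{dV}
\end{align}
At $x=0.19$ one has $I_{-1}=1.4183$, $I_0=0.8387$, $I_1=0.5805$, $H=1.4926$ and $R_2=0.0837$. Hence $\delta_V=-1.947$.

\paragraph{The axial box.}
An isoscalar photon can also combine with the axial current. This term lies outside eq.~(\ref{model}). The constant $C$ contains its value for pion $\beta$ decay, which with our regulator is $\bar\Box+(\alpha/8\pi)\ln(\Lambda^2/\mu_0^2)$. Lattice QCD gives $\bar\Box=0.691(31)\times10^{-3}$ at $\mu_0=1.6$ GeV \cite{CHV,Feng}. We must replace this by the value for $\tau\to\rho\nu$.

We evaluate the latter at leading power in $x$ and lowest order in $\alpha_s$. The $\rho$ is then longitudinal, $e\propto q$, and is described by a distribution amplitude, which we take as $\phi(u)=6u(1-u)$ \cite{LB}. The tensor is
\[
\pm\frac i3\,\epsilon^{\mu\nu\alpha\beta}k_\alpha e_\beta\int_0^1du\,\frac{\phi(u)}{D_u},\qquad D_u=k^2-2u\,q\!\cdot\!k .
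\]
Its sign is fixed by the short-distance logarithm, which is the same as for the pion. The $p_\mu$ term of the lepton line integrates to zero, since only two independent momenta remain. The rest is infrared finite:
\begin{equation}
\frac2{3B}\int_k\frac{R\,\langle k^2\slashed e-\slashed k\,e\!\cdot\!k\rangle}{k^2D_\tau D_u}=\frac12\Big[\ln\frac{\Lambda^2}{m^2}-\int_0^1dy\,\ln\big[y(y+u-uy)\big]-\frac56\Big].
\end{equation}
The $y$ integral equals $-2-u\ln u/(1-u)$, whose average with $\phi$ is $-\frac43$. The axial box is therefore $(\alpha/8\pi)[\ln(\Lambda^2/m^2)+\frac12]$. Twice its difference from the pion value gives
\begin{equation}
\delta_A=\frac14\Big(\ln\frac{\mu_0^2}{m^2}+\frac12\Big)-\frac{2\pi}\alpha\,\bar\Box=-0.52 .
\end{equation}

\section{CHECKS AND A TEST OF THE MODEL}

The cancellations of $\Lambda$ and $\lambda$ check the singular terms. The finite constants in the hadronic graphs can be checked by computing the pion vertex in two ways, for $m_\pi\ll\lambda\ll M$. In that limit the term of $T$ linear in $r$ is $-2r\cdot k/k^2-12f^2r\cdot k/M^2$, and the current-algebra formula gives $\frac14\ln(\Lambda^2/\lambda^2)-\frac32$. The individual graphs give:
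\begin{itemize}
\item $-\frac12(L+1)$ from the longitudinal terms;
\item $\frac14[\ln(M^2/\lambda^2)-1]$ from the pion leg and the seagull;
\item $\frac98$ from the graphs with one cubic $\rho$ vertex;
\item $-\sigma(0)=\frac34L-\frac{15}8$ from the $\rho$ propagator.
\end{itemize}
Their sum is the same.

Two further comparisons indicate the accuracy of the model. First, for $x\to0$ eq.~(\ref{dV}) becomes $\frac18\ell^2-\frac34\ell+O(1)$. The single logarithm converts $g_V^2(M)$ into $g_V^2(m)$. We regard the double logarithm as an artefact, since in the model half the charge of a longitudinal $\rho$ remains point-like. It amounts to $0.34$ at the physical $x$.

Second, at fixed order \cite{CHV}
\[
g_V^2(M)=1+2\bar\Box+\frac\alpha{2\pi}\Big(4\ln\frac{M_Z}{\mu_0}+3\ln\frac{\mu_0}M-\frac54\Big).
\]
The lattice input then cancels against $\delta_A$, and eq.~(\ref{rate}) becomes
\begin{equation}
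\frac{\Gamma(\tau\to\rho\nu(\gamma))}{\Gamma_0}=1+\frac\alpha\pi\Big[2\ln\frac{M_Z}m+\frac34\ell-\frac12+\delta_V\Big]=1+\frac\alpha\pi\Big[2\ln\frac{M_Z}m-1.20\Big].
\end{equation}
For the inclusive decay into quarks the constant is $\frac{85}{24}-\frac{\pi^2}2=-1.39$ \cite{BL}. The two constants need not be equal, but they differ by only $0.2$. Both comparisons lie within the allowance of $\pm0.5$ made in section 2.

The model can be tested with radiative events. For a pion pair on the $\rho$ peak, eq.~(\ref{spec}) predicts the distribution of the $\pi\pi\gamma$ mass with no free parameter. It probes the magnetic moment of the $\rho$ \cite{LT} in the vertex (\ref{vertex}), which also drives the loops.

In summary, we have obtained the photonic correction between the $\tau$ and $e^+e^-$ determinations of the $\rho$ contribution to $a_\mu$ from one gauge-invariant calculation. It includes the charged $\rho$ in the loops and needs no input for FSR, the width difference or the splitting of the $\rho\pi\pi$ couplings. The shift beyond $S_{EW}$ is $(-2.2\pm1.5)\times10^{-10}$. The separate corrections give $-3.9\times10^{-10}$, to which the splitting of the couplings must still be added. The largest remaining uncertainty is the term of order $\alpha\Gamma/M$, which we have estimated but not computed.

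\end{document}
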